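\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\title{Goldbach Numbers in Short Intervals with One Minorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Grimmelt's theorem that almost all even integers in $[X-H,X]$ are sums of two primes once $H>X^{7/120+\epsilon}$. The idea is to restrict the exceptional set to a residue class on which it is maximally concentrated. This removes the non-negative model, the second minorant and the singular series from the argument. For the larger of the two primes, a lower bound in arithmetic progressions is enough.
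\end{abstract}
\maketitle

\section{Introduction}
Goldbach's conjecture predicts that each even integer from $4$ onwards is a sum of two primes. Write $E(X)$ for the set of positive even $n\leq X$ that have no such representation. Montgomery and Vaughan \cite{mv} proved that $|E(X)|\ll X^{1-\delta}$ for some $\delta>0$. The short interval problem concerns
\begin{align*}
E(X,H)=E(X)\cap[X-H,X]
\end{align*}
and asks how small $H$ may be in the estimate
\begin{align}\label{goal}
|E(X,H)|\ll_{\epsilon,A}H(\log X)^{-A}.
\end{align}
After work of Ramachandra, Perelli and Pintz, Mikawa, Li and others, Jia \cite{jia} reached $H>X^{7/108+\epsilon}$ and Harman \cite[Chapter 10]{har} reached $H>X^{11/180+\epsilon}$. We give a simpler proof of the following result of Grimmelt \cite{gri}.

\begin{theorem}\label{MT}
For all $\epsilon>0$ and $A>0$, the bound \eqref{goal} is valid whenever $H>X^{7/120+\epsilon}$.
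\end{theorem}

As in \cite{gri}, two results of Harman's sieve method are taken from the literature. One is a minorant for the primes that is well distributed in almost all very short intervals. The other concerns primes in intervals of length $X^{21/40+\epsilon}$, and we need it in a weaker form than \cite{gri} does. Both were available in \cite{har}. The obstacle between the exponents $11/180$ and $7/120$ lies in combining them, and we do this with nothing beyond Gallagher's lemma, the large sieve and the pigeonhole principle.

\subsection*{Motivation and Related Work}
Working with the exponential sum over the exceptional set is a device of Br\"udern, Kawada and Wooley \cite{bkw}. Our choice of a residue class is a density increment, as in S\'ark\"ozy's work on shifted primes \cite{sar}, carried out in a single step. It is the arithmetic analogue of passing to a spread subfamily of a set system \cite{alwz}, and it includes the $W$-trick \cite{gre}. Large sieve bounds that lose no logarithm on the primes were applied to sumsets by Ramar\'e and Ruzsa \cite{rr}. Our contribution is the observation that these tools solve the sign problem described below.

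The Generalised Riemann Hypothesis allows much shorter intervals. Kaczorowski, Perelli and Pintz \cite{kpp} deduced from it that $|E(X,H)|=o(H)$ as soon as $H/(\log X)^6\to\infty$. A recent note of Pintz \cite{pin} reports that the hypothesis has been proved. We have not examined that proof, and nothing here depends on it.

\subsection*{Minorants}
We look for representations $n=p+p'$ in which $p$ is close to $X$ and $p'$ is a little larger than $X^{21/40}$. The sieve method supplies a minorant $\omega$ for the first prime and a minorant $\nu$ for the second. Both take negative values, so their convolution is not a lower bound for the number of representations.

Harman deals with this by the vector sieve, which calls for numerically strong upper and lower bounds and so forces the exponent $11/20$ in place of $21/40$. Grimmelt instead builds a non-negative model for $\nu$ from the $\beta$-sieve. He exchanges $\nu$ for that model, inserts $\omega$, exchanges the model for the usual major arc approximation, and evaluates a singular series. The exchanges require the fundamental lemma and a Type I estimate in short intervals.

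\subsection*{A Well-Spread Set of Exceptions}
We never introduce $\omega$. If $\cA$ is any subset of $E(X,H)$ and $\cP$ is any set of primes, then no difference $n-p$ with $n\in\cA$ and $p\in\cP$ is prime. Hence
\begin{align}\label{sign}
\sum_{n\in\cA}\sum_{p\in\cP}\nu(n-p)\leq 0.
\end{align}
We are free to choose both sets. We take $\cA$ to be the part of $E(X,H)$ in a class $b \bmod w$, selected so as to maximise $w^{1/2}|\cA|$, and we take $\cP$ inside a compatible class modulo $w$. By maximality, $\cA$ cannot concentrate much to any further modulus. By the large sieve, neither can $\cP$. Consequently, if $E(X,H)$ is large, the sum in \eqref{sign} is asymptotic to $\frac{w}{\varphi(w)}|\cA||\cP|$, which is a contradiction.

\subsection*{Choice of Parameters}
Let $\eta>0$ be small and fixed, let $X$ be large, and put
\begin{align}\label{param}
L=\log X,\qquad Y=X^{21/40+\eta},\qquad H=Y^{1/9+2\eta},\qquad Q=L^{10A+8}.
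\end{align}
We keep this value of $H$ until the last paragraph of the proof of Theorem \ref{MT}. Implied constants may depend on $\eta$, on $A$, and on the exponent $K$ where it occurs. We write $e(x)=e^{2\pi i x}$ and $\hat f(\alpha)=\sum_k f(k)e(\alpha k)$, and we identify a set with its indicator function. A star restricts a sum to reduced residues or to primitive characters, the character modulo $1$ being primitive.

\subsection*{Structure}
Section 2 reduces sums such as \eqref{sign} to a Fourier estimate on short arcs, and Section 3 derives that estimate from bounds for character sums. These two steps are standard. The new argument is in Section 4. In Section 5 we state the two sieve results and deduce the theorem.

\section{The Circle Method for a Pair of Sets}
Since $\cA$ lies in an interval of length $H$, it is enough to control the Fourier transform on arcs of length $1/H$. Compare \cite[Proposition 3.1]{mrt}.

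\begin{prop}[Circle Method]\label{circle}
Let $f:\mathbb{Z}\to\mathbb{C}$ have finite support, and suppose that
\begin{align}\label{arcs}
\sup_\alpha\int_{|\beta|\leq 1/(2H)}|\hat f(\alpha+\beta)|^2\,d\beta\leq M.
\end{align}
Then for all finite sets of integers $\cA\subset[X-H,X]$ and $\cP$ we have
\begin{align*}
\Bigl|\sum_{n\in\cA}\sum_{p\in\cP}f(n-p)\Bigr|^2\ll MH|\cA||\cP|.
\end{align*}
\end{prop}

\begin{proof}
The double sum equals $\int_0^1\hat f(\alpha)\widehat{\cA}(-\alpha)\widehat{\cP}(\alpha)\,d\alpha$. Cut the circle into $2\lceil H\rceil$ equal closed arcs, and let $\alpha_j$ maximise $|\widehat{\cA}|$ on the $j$-th arc. By Cauchy's inequality, Parseval's identity and \eqref{arcs}, the quantity to be estimated is at most
\begin{align*}
|\cP|\int_0^1|\hat f(\alpha)|^2|\widehat{\cA}(\alpha)|^2\,d\alpha\leq M|\cP|\sum_j|\widehat{\cA}(\alpha_j)|^2.
\end{align*}
The points $\alpha_j$ with $j$ of a given parity are $\gg 1/H$ apart modulo $1$. The large sieve \cite[Theorem 1]{ls} therefore bounds the last sum by $O(H|\cA|)$.
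\end{proof}

\section{From Character Sums to $\Lambda_{w,Q}$}
Let $c_q(k)=\sum^*_{a(q)}e(ak/q)$ be Ramanujan's sum. For a positive integer $w\leq Q$ we define
\begin{align*}
\cQ=\{ud:\ u\mid w,\ d\leq Q,\ (d,w)=1\},\qquad \Lambda_{w,Q}(k)=\sum_{q\in\cQ}\frac{\mu(q)}{\varphi(q)}c_q(k).
\end{align*}
The set $\cQ$ lies in $[1,Q^2]$ and contains every squarefree $q\leq Q$. For $w=1$ this is the major arc approximation to the primes used in \cite{hb} and \cite{gri}. Our truncation is chosen so that the sum factors. Indeed, $c_q(k)$ is multiplicative in $q$ and equals $\mu(q)$ when $(k,q)=1$, so
\begin{align}\label{factor}
\Lambda_{w,Q}(k)=\frac{w}{\varphi(w)}\sum_{\substack{d\leq Q\\(d,w)=1}}\frac{\mu(d)}{\varphi(d)}c_d(k)\qquad\text{if }(k,w)=1.
\end{align}

We pass from additive to multiplicative characters by the identity
\begin{align}\label{gauss}
e\Bigl(\frac{m}{q}\Bigr)=\frac{1}{\varphi(q)}\sum_{\chi(q)}\tau(\overline{\chi})\chi(m)\qquad\text{if }(m,q)=1.
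\end{align}
The Gauss sum $\tau(\chi)$ equals $\mu(q)$ for the principal character, and $|\tau(\chi)|^2$ never exceeds the conductor of $\chi$. We also use \cite[Lemma 1]{gal}, in the following form.

\begin{lemma}[Gallagher]\label{gallagher}
If $g:\mathbb{Z}\to\mathbb{C}$ has finite support and $h>0$, then
\begin{align*}
\int_{|\beta|\leq 1/(2h)}|\hat g(\beta)|^2\,d\beta\ll h^{-2}\int_{\mathbb{R}}\Bigl|\sum_{y<k\leq y+h}g(k)\Bigr|^2dy.
\end{align*}
\end{lemma}

Call a function $\nu:\mathbb{Z}\to\mathbb{R}$ \emph{well distributed} if it has the following two properties.
\begin{itemize}
\item \textsc{Size and support:} We have $\nu(k)\ll L$, and $\nu$ is supported on integers in $(Y,2Y]$ that have no prime factor up to $H^{1/2}$.
\item \textsc{Character sums:} For every fixed $K>0$ and every $q\leq H^{1/2}$ there is a set $\cX_q$ of $O(q^{1/2}L^{-K})$ characters modulo $q$ such that, with $h=qH^{1/2}/3$,
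\begin{align}\label{charsum}
\sum_{\substack{\chi(q)\\ \chi\notin\cX_q}}\int_Y^{2Y-h}|\Delta_\chi(y)|^2\,dy\ll h^2YL^{-K},
\qquad \Delta_\chi(y)=\sum_{y<k\leq y+h}\bigl(\nu(k)\chi(k)-\delta_\chi\bigr).
\end{align}
Here $\delta_\chi$ is $1$ for the principal character and $0$ for all others.
\end{itemize}
The next lemma is a condensed version of the calculation in \cite[Section 10.3]{har} and \cite[Section 3]{gri}.

\begin{lemma}[From character sums to $\Lambda_{w,Q}$]\label{close}
If $\nu$ is well distributed, then $f=\nu-\Lambda_{w,Q}1_{(Y,2Y]}$ satisfies \eqref{arcs} with $M\ll Y/Q$, uniformly for $w\leq Q$.
\end{lemma}

\begin{proof}
Given $\alpha$, Dirichlet's theorem provides a reduced fraction $a/q$ with $q\leq H^{1/2}$ and $|\alpha-a/q|\leq 1/(qH^{1/2})$. Put $h=qH^{1/2}/3$. The arc in \eqref{arcs} lies within distance $1/(2h)$ of $a/q$. By Lemma \ref{gallagher} it suffices to show that
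\begin{align}\label{Fgoal}
\int_{\mathbb{R}}|F(y)|^2\,dy\ll\frac{h^2Y}{Q},\qquad\text{where } F(y)=\sum_{y<k\leq y+h}f(k)e\Bigl(\frac{ak}{q}\Bigr).
\end{align}
The absolute values of the coefficients of the trigonometric polynomial $\Lambda_{w,Q}$ add up to at most $Q^2$. In particular $f\ll Q^2$, so the values $y\notin[Y,2Y-h]$ contribute $O(h^3Q^4)$, which is acceptable.

Now let $y\in[Y,2Y-h]$, and let $N$ be the number of integers in $(y,y+h]$. We claim that
\begin{align}\label{modelsum}
\sum_{y<k\leq y+h}\Lambda_{w,Q}(k)e\Bigl(\frac{ak}{q}\Bigr)=\frac{\mu(q)}{\varphi(q)}N+O(hQ^{-1/2}).
\end{align}
Every frequency of $\Lambda_{w,Q}$ other than $-a/q$ has distance at least $1/(qQ^2)$ from $-a/q$ modulo $1$. On summing geometric series, these frequencies contribute $O(qQ^4)=O(hQ^{-1/2})$ in total. If $q\in\cQ$, the frequency $-a/q$ gives the main term. If $q\notin\cQ$, then $\mu(q)=0$ or $q>Q$, and the main term is itself $O(hQ^{-1/2})$. This proves \eqref{modelsum}.

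The support of $\nu$ is coprime to $q$, so \eqref{gauss} gives
\begin{align*}
\sum_{y<k\leq y+h}\nu(k)e\Bigl(\frac{ak}{q}\Bigr)=\frac{\mu(q)}{\varphi(q)}N+O\Bigl(\frac{q^{1/2}}{\varphi(q)}\sum_{\chi(q)}|\Delta_\chi(y)|\Bigr).
\end{align*}
Choose $K$ so that $L^K=QL^2$. Since $\Delta_\chi(y)\ll hL$ and $q/\varphi(q)\ll L$, the characters in $\cX_q$ contribute $O(h/Q)$ to the error term. Applying Cauchy's inequality to the other characters and subtracting \eqref{modelsum}, we find that
\begin{align*}
|F(y)|^2\ll\frac{h^2}{Q}+L\sum_{\chi\notin\cX_q}|\Delta_\chi(y)|^2.
\end{align*}
Now \eqref{Fgoal} follows from \eqref{charsum}.
\end{proof}

\section{From a Residue Class to a Positive Main Term}
Let $z$ be the largest integer with $z!\leq L$, so that $z\to\infty$ with $X$. We first select the set $\cA$.

\begin{lemma}[A well-spread subset]\label{spread}
Let $\cE\subset[X-H,X]$ be a set of at least $HL^{-A}$ integers. There are a multiple $w\leq 4L^{2A+1}$ of $z!$ and an integer $b$ such that $\cA=\cE\cap(b+w\mathbb{Z})$ satisfies $|\cA|\geq|\cE|/w$ and
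\begin{align}\label{Abound}
\sum_{a(d)}|\widehat{\cA}(a/d)|^2\leq d^{1/2}|\cA|^2\qquad\text{for all }d\leq Q\text{ with }(d,w)=1.
\end{align}
\end{lemma}

\begin{proof}
Among all classes $b\bmod w$ with $z!\mid w$ and $w\leq H$, choose one that maximises
\begin{align*}
w^{1/2}\,|\cE\cap(b+w\mathbb{Z})|.
\end{align*}
Comparison with the other classes modulo $w$ gives $|\cA|\geq|\cE|/w$. Comparison with the classes modulo $z!$ gives
\begin{align*}
HL^{-A-1/2}\leq\frac{|\cE|}{(z!)^{1/2}}\leq w^{1/2}|\cA|\leq\frac{2H}{w^{1/2}},
\end{align*}
so $w\leq 4L^{2A+1}$. For $d$ as in \eqref{Abound} we therefore have $wd\leq H$. Comparison with the classes modulo $wd$ shows that no class modulo $d$ contains more than $d^{-1/2}|\cA|$ elements of $\cA$. By orthogonality,
\[
\sum_{a(d)}|\widehat{\cA}(a/d)|^2=d\sum_{c(d)}|\cA\cap(c+d\mathbb{Z})|^2\leq d^{1/2}|\cA|^2.\qedhere
\]
\end{proof}

For the set $\cP$ we use the classical large sieve inequality for sifted sequences \cite[Th\'eor\`eme 8]{bom}.

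\begin{lemma}[Bombieri--Davenport]\label{BD}
Let $T\geq 1$, and let $\cP$ be a set of integers in an interval of length $N$, none of which has a prime factor up to $T$. Then
\begin{align*}
\sum_{q\leq T}\log\frac{T}{q}\ \sideset{}{^*}\sum_{\chi(q)}\Bigl|\sum_{p\in\cP}\chi(p)\Bigr|^2\ll(N+T^2)|\cP|.
\end{align*}
\end{lemma}

We can now show that only the term $d=1$ of \eqref{factor} matters.

\begin{lemma}[The main term]\label{main}
Let $w$, $b$ and $\cA$ be as in Lemma \ref{spread}, and let $r$ satisfy $(r(b-r),w)=1$. Let $\cP\subset(X-2Y,X]$ be a set of primes congruent to $r$ modulo $w$, with $|\cP|\gg Y/(\varphi(w)L)$. Then, as $X\to\infty$,
\begin{align*}
\sum_{n\in\cA}\sum_{p\in\cP}\Lambda_{w,Q}(n-p)=(1+o(1))\frac{w}{\varphi(w)}|\cA||\cP|.
\end{align*}
\end{lemma}

\begin{proof}
In this proof $d$ and $s$ run over the positive integers up to $Q$ that are coprime to $w$. Put
\begin{align*}
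U_s=\sideset{}{^*}\sum_{\chi(s)}\Bigl|\sum_{p\in\cP}\chi(p)\Bigr|^2.
\end{align*}
There are $\varphi(w)$ primitive characters $\psi$ whose conductor divides $w$, and each is constant of absolute value $1$ on $\cP$. As $\chi$ runs over the primitive characters to the moduli $s$, the products $\psi\chi$ are distinct primitive characters of conductor at most $Q^2$. Lemma \ref{BD} with $T=Y^{1/2}$ thus gives
\begin{align*}
\sum_sU_s\ll\frac{Y|\cP|}{\varphi(w)L}\ll|\cP|^2.
\end{align*}
All elements of $\cP$ are coprime to $d$. By \eqref{gauss} and orthogonality, and on sorting characters by conductor,
\begin{align*}
\varphi(d)\sideset{}{^*}\sum_{a(d)}|\widehat{\cP}(a/d)|^2=\sum_{\chi(d)}|\tau(\overline{\chi})|^2\Bigl|\sum_{p\in\cP}\chi(p)\Bigr|^2\leq\sum_{s\mid d}sU_s.
\end{align*}
It follows that
\begin{align}\label{Pbound}
\sum_d\frac{\varphi(d)}{d^{5/4}}\sideset{}{^*}\sum_{a(d)}|\widehat{\cP}(a/d)|^2\leq\zeta(5/4)\sum_sU_s\ll|\cP|^2.
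\end{align}

Every difference $n-p$ is congruent to $b-r$ modulo $w$, and so is coprime to $w$. By \eqref{factor} the sum in the lemma equals
\begin{align*}
\frac{w}{\varphi(w)}\sum_d\frac{\mu(d)}{\varphi(d)}\sideset{}{^*}\sum_{a(d)}\widehat{\cA}(a/d)\overline{\widehat{\cP}(a/d)}.
\end{align*}
In the sum over $d$, the term $d=1$ is $|\cA||\cP|$. All other terms have $d>z$, because $z!\mid w$. By Cauchy's inequality, \eqref{Abound} and \eqref{Pbound}, their total is
\begin{align*}
\ll\Bigl(\sum_{d>z}\frac{d^{5/4}}{\varphi(d)^3}\,d^{1/2}|\cA|^2\Bigr)^{1/2}|\cP|.
\end{align*}
This is $o(|\cA||\cP|)$, since $\sum_{m\geq1}m^{7/4}\varphi(m)^{-3}$ converges and $z\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{MT}}
We now state the two published sieve results on which the theorem rests. The parameters are those of \eqref{param}.

\begin{lemma}[Harman's minorant]\label{minorant}
There is a well distributed function $\nu$ such that $\nu(k)\leq 0$ whenever $k$ is not prime.
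\end{lemma}

This is the lower bound function of \cite[Section 10.6]{har}, and \eqref{charsum} is condition (10.2.8) there. The construction involves only $Y$ and $H=Y^{1/9+2\eta}$. The support condition comes from the Buchstab decomposition on page 198 of \cite{har}, which sifts beyond $H^{1/2}$. This point is made in \cite[Section 5]{gri}, whose account of Harman's result we follow. Being divisor-bounded, Harman's function is bounded on this support. We have divided it by its local mean value, which is positive and of order $1/\log Y$.

\begin{lemma}[Primes in short intervals]\label{primes}
Fix $K>0$. Uniformly for $w\leq L^K$ and $(r,w)=1$, the interval $(X-2Y,X-3Y/2]$ contains $\gg Y/(\varphi(w)L)$ primes congruent to $r$ modulo $w$.
\end{lemma}

This is the version for arithmetic progressions of the theorem of Baker, Harman and Pintz \cite{bhp}; see \cite[Theorem 10.8]{har}. It is also immediate from \cite[Theorem 2.3]{al}.

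\begin{proof}[Proof of Theorem \ref{MT}]
Suppose that $X$ is large and $|E(X,H)|\geq HL^{-A}$. Apply Lemma \ref{spread} to $\cE=E(X,H)$ to obtain $w\leq 4L^{2A+1}\leq Q$, $b$ and $\cA$. Both $w$ and the elements of $\cA$ are even, so $b$ is even. Hence modulo each prime factor of $w$ there is a residue different from $0$ and $b$. The Chinese remainder theorem gives an $r$ with $(r(b-r),w)=1$.

Let $\cP$ be the set of primes counted in Lemma \ref{primes} for this class. Then
\begin{align*}
|\cA||\cP|\gg\frac{HL^{-A}}{w}\cdot\frac{Y}{wL}\gg HYL^{-5A-3}.
\end{align*}
For $n\in\cA$ and $p\in\cP$ we have $n-p\in(Y,2Y]$. Take $\nu$ from Lemma \ref{minorant}. Proposition \ref{circle} and Lemma \ref{close}, followed by Lemma \ref{main}, yield
\begin{align*}
\sum_{n\in\cA}\sum_{p\in\cP}\nu(n-p)&=\sum_{n\in\cA}\sum_{p\in\cP}\Lambda_{w,Q}(n-p)+O(HYQ^{-1/2})\\
&=(1+o(1))\frac{w}{\varphi(w)}|\cA||\cP|+O(HYL^{-5A-4}).
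\end{align*}
This is positive, in contradiction to \eqref{sign}. We have therefore shown that
\begin{align*}
|E(x,x^\theta)|<x^\theta(\log x)^{-A},\qquad \theta=\Bigl(\frac{21}{40}+\eta\Bigr)\Bigl(\frac19+2\eta\Bigr),
\end{align*}
for all large $x$.

Finally, choose $\eta$ so small that $\theta<7/120+\epsilon$, and let $H>X^{7/120+\epsilon}$ be arbitrary. If $H\leq X/2$, then \eqref{goal} follows on covering $[X-H,X]$ by $O(HX^{-\theta})$ intervals $[x-x^\theta,x]$ with $X/2\leq x\leq X$. Summing this case over the dyadic intervals between $X^{1/2}$ and $X$ gives $|E(X)|\ll XL^{-A}$, which settles the case $H>X/2$.
\end{proof}

\begin{remark}
The exponent $21/40$ enters only through Lemma \ref{primes}. If that lower bound holds with some $\gamma\in(0,1)$ in place of $21/40$, by whatever method and with any positive constant, the same proof gives \eqref{goal} for $H>X^{\gamma/9+\epsilon}$.
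\end{remark}

\begin{thebibliography}{99}

\bibitem{alwz} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. (2) 194 (2021), 795--815.

\bibitem{al} R. Alweiss and S. Luo, \emph{Bounded gaps between primes in short intervals}, Res. Number Theory 4 (2018); arXiv:1707.05437.

\bibitem{bhp} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. (3) 83 (2001), 532--562.

\bibitem{bom} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque 18 (1974).

\bibitem{bkw} J. Br\"udern, K. Kawada and T. D. Wooley, \emph{Additive representation in thin sequences, II: the binary Goldbach problem}, Mathematika 47 (2000), 117--125.

\bibitem{gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{gre} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) 161 (2005), 1609--1636.

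\bibitem{gri} L. Grimmelt, \emph{Goldbach numbers in short intervals -- a nonnegative model approach}, arXiv:1910.05187.

\bibitem{har} G. Harman, \emph{Prime-Detecting Sieves}, London Math. Soc. Monographs 33, Princeton University Press, 2007.

\bibitem{hb} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana 1 (1985), 45--59.

\bibitem{jia} C. Jia, \emph{On the exceptional set of Goldbach numbers in a short interval}, Acta Arith. 77 (1996), 207--287.

\bibitem{kpp} J. Kaczorowski, A. Perelli and J. Pintz, \emph{A note on the exceptional set for Goldbach's problem in short intervals}, Monatsh. Math. 116 (1993), 275--282; corrigendum, ibid. 119 (1995), 215--216.

\bibitem{mrt} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges}, Proc. London Math. Soc. (3) 118 (2019), 284--350.

\bibitem{ls} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika 20 (1973), 119--134.

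\bibitem{mv} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. 27 (1975), 353--370.

\bibitem{pin} J. Pintz, \emph{On Goldbach numbers in short intervals}, arXiv:2612.46954.

\bibitem{rr} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.

\bibitem{sar} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers, III}, Acta Math. Acad. Sci. Hungar. 31 (1978), 355--386.

\end{thebibliography}

\end{document}
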